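\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\St}{\mathcal{S}_N}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ur}{u_{\mathrm{ref}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\newtheorem*{mth}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The minimal time for simultaneous exact controllability of generic $n$-level Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
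We study $N$ copies of an $n$-level bilinear Schr\"odinger equation driven by one real control of amplitude at most $M$. For generic (Gaussian) Hamiltonians with norm of order one, we determine the time needed for global exact controllability up to a factor $n^{o(1)}$. It is $nN/(1+M)+\sqrt{nN}$ when $M$ lies between $(nN)^{-1/2}$ and any power of $n$, and it is $\sqrt N$ when the amplitude is unconstrained. In particular, a bounded control realizes every quantum gate exactly in time $n^{2+o(1)}$. The lower bounds hold for all systems, so generic systems are essentially the fastest ones. The upper bounds come from the return method with a random reference trajectory.
\end{abstract}

\tableofcontents

\section{Introduction}

A quantum system with $n$ levels, placed in a field of real amplitude $u(t)$, has Hamiltonian $H_0+u(t)H_1$, where $H_0$ and $H_1$ are Hermitian $n\times n$ matrices. When the same field acts on $N$ independent copies, their states satisfy
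\begin{equation}\label{sys}
i\partial_t\psi^j=\big(H_0+u(t)H_1\big)\psi^j,\qquad \psi^j(t)\in\C^n,\quad j\in\{1,\dots,N\}.
\end{equation}
The case $N=1$ is the transfer of one state, and the case $N=n$ is the realization of a quantum gate. For particles in an interval with a generic dipole moment, Morancey and Nersesyan \cite{MN} proved that any number of equations can be steered exactly by one control. Their method does not estimate the time, and they leave this as an open problem. The same question arises for \eqref{sys}. Generic controllability has long been known there, but the finiteness of the control time comes from compactness \cite{JS}. What decides whether control is feasible is how this time grows with the size of the problem. In this article we determine that growth for generic systems \eqref{sys}.

The evolution is linear and unitary, so it is enough to consider orthonormal $N$-tuples. We view them as elements of
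\[
\St:=\{\psi\in\C^{n\times N}\,;\,\psi^*\psi=I_N\}
\]
and call them frames. For $M\in(0,\infty]$, let $T_N(M)$ be the infimum of the times $T$ with the following property: for all $\psi_0,\psi_f\in\St$, some control $u\in L^\infty$ with $|u|\le M$ steers $\psi_0$ to $e^{i\theta}\psi_f$, for some $\theta\in\R$, in time at most $T$. The phase $\theta$ is common to all the particles.

A generic Hamiltonian will be a GUE matrix, that is, a random Hermitian matrix with density proportional to $\exp(-\frac n2\tr H^2)$. Its norm is close to $2$ with overwhelming probability.

\begin{mth}
There are absolute constants $c,C,n_0>0$ such that the following holds for $n\ge n_0$.

\smallskip\noindent
\textup{(i)} Let $H_0,H_1$ be independent GUE matrices. With probability at least $1-1/\log n$, for all $N\le n$ and all $M\ge(nN)^{-1/2}$,
\[
T_N(M)\le(\log n)^C\Big(\frac{nN}{1+M}+\sqrt{nN}\Big),\qquad T_N(\infty)\le(\log n)^C\sqrt N .
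\]
\textup{(ii)} Let $H_0,H_1$ be any Hermitian matrices of norm at most $3$. For all $N\le n$ and all $M>0$,
\[
T_N(M)\ge n^{-\frac{C}{\log\log n}}\,\frac{nN}{1+M}+c\sqrt{\frac{nN}{\log(n+M)}},\qquad T_N(\infty)\ge c\sqrt{\frac{N}{\log n}} .
\]
\end{mth}

Up to factors $n^{o(1)}$, the minimal time of a generic system is therefore as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccc}
amplitude & $N$ particles & one state & all gates\\\hline
$(nN)^{-1/2}\le M\le 1$ & $nN$ & $n$ & $n^2$\\
$1\le M\le (nN)^{1/2}$ & $nN/M$ & $n/M$ & $n^2/M$\\
$(nN)^{1/2}\le M\le n^{O(1)}$ & $\sqrt{nN}$ & $\sqrt n$ & $n$\\
$M=\infty$ & $\sqrt N$ & $1$ & $\sqrt n$
\end{tabular}
\end{center}
There are two plateaus on which a stronger field brings essentially nothing. Moreover, no amplitude polynomial in $n$ comes close to the speed of unconstrained controls. The bounds in (ii) remain true if the target only has to be reached with a fixed error (Theorem~\ref{T:low}), so exactness costs at most a factor $n^{o(1)}$ in time.

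In \cite{MN} the potential is arbitrary and only the dipole moment is generic. For $M=1$ we have a statement of the same kind, which allows any resonances in the spectrum of the drift.

\begin{theorem}\label{T:drift}
Let $n\ge n_0$, let $J\le n^{1/30}$ be a positive integer, and let $H_0$ be Hermitian with $\|H_0\|\le3$. Assume that no interval of length $6/J$ contains more than $n(\log n)^{-11}$ eigenvalues of $H_0$. If $H_1$ is a GUE matrix, then with probability at least $1-1/n$,
\[
T_N(1)\le CJ^{21}(\log n)^{14}\,nN\qquad\text{for all }N\le n.
\]
\end{theorem}

For large $n$ one may take $J=\lceil(\log n)^{23}\rceil$ when $H_0$ consists of the first $n$ levels of $-\partial_{xx}^2+V$ on an interval, with $V$ bounded, or of a harmonic oscillator, rescaled to norm one. No attempt is made to optimize the powers of the logarithm.

\smallskip
For the Schr\"odinger equation on an interval, local exact controllability is due to Beauchard \cite{B} and Beauchard and Laurent \cite{BL}. Simultaneous results were obtained in \cite{M,MN}, and in projection for infinitely many equations in \cite{Duca}. With several controls of unconstrained amplitude, some equations are now known to be globally controllable in arbitrarily small time \cite{BP,Ner}. These results are qualitative as regards the number of equations and the size of the field.

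In finite dimension, Agrachev and Chambrion \cite{AC} estimated the minimal time for unconstrained controls through the diameters of flag manifolds. Lower bounds depending on the dimension are studied in \cite{LARR}. Recently, Chambrion and Mendico \cite{CM} asked whether the state transfer time vanishes in large dimension, for a prescribed drift spectrum and a generic control Hamiltonian. For bounded controls, counting parameters suggests a time of order $n^2$ for gates. This prediction goes back to Lloyd \cite{L} and was put in terms of information theory by Lloyd and Montangero \cite{LMo}. Lloyd and Maity \cite{LMa} argue that $O(n^2)$ pulses generate a neighbourhood of the identity, and then invoke the Solovay--Kitaev theorem. To deduce a bound on $T_n(1)$, one would need the dependence on $n$ of this neighbourhood and of the constants in that theorem. To our knowledge, the Main Theorem gives the first proof of the exponent $2$, and the first matching bounds in the other regimes.

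Several ideas are borrowed. The scheme of approximate controllability followed by Coron's return method \cite{Coron} is that of \cite{MN}. Banchi, Burgarth and Kastoryano \cite{BBK} showed that random driving reproduces the moments of the Haar measure, and suggested a link with the control time. Contracting two trajectories by small changes of common random parameters is the method of Oliveira \cite{O} for Kac's walk. Proposition~\ref{P:prod} is analysed as the random product formulas of \cite{Camp,CHKT}. The lower bounds are counting arguments in the spirit of \cite{PQSV} and of Maurey's empirical method \cite{Pis}.

\paragraph*{Structure of the article.}
Section~\ref{S:pre} collects some tools. In Section~\ref{S:app} we construct a reference control which alternates weak random pulses with free evolution. To apply a rotation $e^{-iP}$ of rank $O(N)$, we add during the free periods a control that is linear in $P$ and whose first order effect has mean $P$. After a time of about $nN$, the fluctuations are small in operator norm. Repeating this gives approximate controllability at an exponential rate. In Section~\ref{S:loc} the same estimate yields a right inverse for the linearized system, and hence local exact controllability. In Section~\ref{S:glob} we conclude by showing that the forward and backward reachable sets each fill more than half of $\St$. Section~\ref{S:low} contains the lower bounds. The conditions used along the way are verified for GUE matrices in the Appendix.

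\subsection*{Notations}

The letters $c,C$ denote positive absolute constants, and $n$ is always larger than an absolute constant. We set
\[
D:=nN,\qquad k:=2\lceil\log n\rceil .
\]
For any fixed $C$, the number $(C/k)^{k/2}$ tends to zero faster than every power of $n$. This is used in each application of Markov's inequality with an exponent $k/2$ or larger.

We write $\|\cdot\|$ for the operator norm, $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm, $\circ$ for the entrywise product, and $\tr_n:=\frac1n\tr$. For a random matrix, $\|X\|_q:=(\E\|X\|^q)^{1/q}$. The space of traceless Hermitian matrices is $\hh$, and $\hh_N$ is the set of its elements of rank at most $4N$. For frames,
\[
d(\psi,\phi):=\min_{\theta\in\R}\|\psi-e^{i\theta}\phi\|\le2 .
\]
A \emph{step control} is constant on each interval $(a-1,a)$, $a\in\Z$. The propagator of a control $u$ at its final time is $U(u)$.

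Finally, $\pi(g):=g^{\otimes k}\otimes\bar g^{\otimes k}$ for $g\in U(n)$, and $\sigma$ is the linear map defined on Hermitian matrices by $\pi(e^{itX})=e^{it\sigma(X)}$. Thus $\|\sigma(X)\|\le2k\|X\|$ and $\sigma(I)=0$. The orthogonal complement of the vectors fixed by all $\pi(g)$ is denoted by $\WW$.

\section{Preliminaries}\label{S:pre}

We use two known inequalities for random matrices.

\begin{proposition}\label{P:ineq}
Consider matrices with at most $p$ rows and $p$ columns, and let $q\ge\max(2,\log p)$.

\textup{(a)} If $X$ is a linear combination of fixed matrices whose coefficients are independent standard Gaussians or independent random signs, then
\[
\|X\|_q\le C\sqrt q\,\big(\|\E XX^*\|+\|\E X^*X\|\big)^{1/2}.
\]

\textup{(b)} If $X_1,\dots,X_m$ are martingale differences, then
\[
\Big\|\sum_j X_j\Big\|_q\le C\sqrt q\,\Big(\sum_j\|X_j\|_q^2\Big)^{1/2}.
\]
\end{proposition}

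Part (a) is the noncommutative Khintchine inequality \cite{LP}, and (b) follows from the uniform smoothness of Schatten classes \cite{RX,HNTW}. They are usually stated for the Schatten $q$-norm, which is here within a factor $e$ of the operator norm.

\begin{lemma}\label{L:gen}
For any $\psi,\phi\in\St$ there is $P\in\hh_N$ such that $\|P\|\le Cd(\psi,\phi)$ and $d(e^{-iP}\psi,\phi)=0$.
\end{lemma}

\begin{proof}
Choose the phase of $\phi$ so that $\delta:=\|\psi-\phi\|=d(\psi,\phi)$, and let $F$ be the span of the columns of $\psi$ and $\phi$. There is a unitary $V$, equal to the identity on $F^\perp$, with $V\psi=\phi$ and $\|V-I\|\le8\delta$. If $\delta\ge1/4$, the last condition is automatic. Otherwise take the unitary polar factor of
\[
S:=\phi\psi^*+(I-\phi\phi^*)(I-\psi\psi^*),
\]
which satisfies $\|S-I\|\le2\delta$, $S\psi=\phi$ and $S^*\phi=\psi$. Write $V=e^{-iP_0}$, with $P_0$ Hermitian, $P_0=0$ on $F^\perp$ and $\|P_0\|\le C\delta$. To cancel the trace, subtract from $P_0$ a multiple of a projection of rank $2N$ orthogonal to $F$ if $4N\le n$, and a multiple of $I$ otherwise.
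\end{proof}

We call a random unitary matrix $g$ a \emph{mixer} if $\|\E\pi(g)|_\WW\|\le e^{-k^3}$. In other terms, $g$ is an approximate unitary design of order $k$. Let $s:=\min(2N,\lfloor n/2\rfloor)$, let $\xi,\eta$ be independent $n\times s$ matrices with independent standard complex Gaussian entries, and set $\Xi:=\xi\eta^*+\eta\xi^*$.

\begin{lemma}\label{L:mix}
Let $g$ be a mixer and $P\in\hh_N$. Let $\Psi$ be a linear map of norm at most $n^5$ from Hermitian $n\times n$ matrices to Hermitian matrices of size at most $n$. Then
\begin{equation}\label{comp}
\|\Psi(gPg^*)\|_k\le\frac Cn\,\|P\|\,\big(1+\|\Psi(\Xi)\|_k\big).
\end{equation}
If $\Psi$ maps $\hh$ into itself and has trace $n^2-1$ on $\hh$, then
\begin{equation}\label{mean}
\big\|\E\,g^*\Psi(gPg^*)g-P\big\|\le\|P\|/n .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\|P\|=1$.

\textit{First step: $g$ is Haar distributed.} By Schur's lemma, $\E\,g^*\Psi(gPg^*)g=P$ in the second assertion. For the first, set $r:=\min(4N,n)$. The extreme points of $\{x\in[-1,1]^r\,;\,\sum x_j=0\}$ have $s$ coordinates equal to $1$, $s$ equal to $-1$, and at most one equal to $0$. By convexity we may assume that $P$ has these eigenvalues. Then $gPg^*$ has the law of $V\Sigma V^*$, where $V$ is a uniform $n\times2s$ isometry and $\Sigma=\left(\begin{smallmatrix}0&I_s\\I_s&0\end{smallmatrix}\right)$.

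Write the polar decomposition $(\xi,\eta)=VR$. The factors are independent, $V$ is uniform, and $\Xi=VR\Sigma RV^*$. Put $p:=2s$. The map $X\mapsto\E RXR$ commutes with unitary conjugations, has trace $\E(\tr R)^2$, and sends $I$ to $nI$. Hence $\E R\Sigma R=\beta\Sigma$, with
\[
(p^2-1)\beta=\E(\tr R)^2-n .
\]
Since $\E\tr R^2=np$ and $\E\tr R^4=np(n+p)\le2n^2p$, H\"older's inequality gives $\E\tr R\ge p\sqrt{n/2}$. Thus $\beta\ge n/3$. As $\E(\Xi\,|\,V)=\beta V\Sigma V^*$, Jensen's inequality yields $\|\Psi(gPg^*)\|_k\le\frac3n\|\Psi(\Xi)\|_k$.

\textit{Second step: general case.} Every monomial of degree $(k,k)$ in the entries of $(g,\bar g)$ has mean within $e^{-k^3}$ of its Haar mean. The function $\tr\Psi(gPg^*)^k$ is a combination of such monomials, with coefficients of total modulus at most $n^{Ck}$. It lies between $\|\Psi(gPg^*)\|^k$ and $n\|\Psi(gPg^*)\|^k$. Since $n^{Ck}e^{-k^3}\le n^{-k}$, we obtain \eqref{comp}. The entries of $g^*\Psi(gPg^*)g$ have degree $(2,2)$. Multiplying them by $(\tr_ng^*g)^{k-2}=1$, we obtain \eqref{mean} in the same way.
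\end{proof}

\section{Approximate controllability}\label{S:app}

\subsection{Approximate controllability along a random trajectory}

From here to the end of Section~\ref{S:unb}, the Hamiltonian is $A+u(t)B$, where $A$ is Hermitian, $B\in\hh$, and $\|A\|,\|B\|\le1$. We set
\[
B_a:=\int_{a-1}^ae^{itA}Be^{-itA}\,dt,\qquad a\in\Z .
\]
In an eigenbasis of $A$, with eigenvalues $\lambda_j$,
\begin{equation}\label{Ba}
(B_a)_{jl}=e^{i(a-1)(\lambda_j-\lambda_l)}\,\varsigma(\lambda_j-\lambda_l)\,B_{jl},\qquad \varsigma(\omega):=\int_0^1e^{it\omega}dt .
\end{equation}
In this section we suppose that the following conditions hold, for some positive integers $K\le n^{1/8}$ and $L\le D$.
\begin{description}
\item[$\mathbf{(C_1)}$] For every unit vector $w\in\WW$ there is $a\in\{1,\dots,K\}$ with $|\sigma(B_a)w|\ge1/K$.
\item[$\mathbf{(C_2)}$] $\tr_nB^2\ge1/10$ and $\sum_{a=1}^L|\tr_n(B_aB_1)|^2\le K$.
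\end{description}
Since $\WW$ is invariant under $\pi(e^{itA})$, the set $\{1,\dots,K\}$ in $\mathrm{(C_1)}$ may be replaced by any $K$ consecutive integers. It follows that $(-A,-B)$ satisfies the same conditions.

\begin{theorem}\label{T:app}
Under Conditions $\mathrm{(C_1)}$ and $\mathrm{(C_2)}$, there are an integer $T\le CK^7k^{14}D$ and a random step control $\ur$ on $(0,T)$, chosen among finitely many and bounded by $\frac12L^{-1/2}$, with the following property. For any $\psi,\phi\in\St$, with probability at least $1-n^{-3}$ there is a step control $v$ such that
\[
\|v\|_{L^\infty}\le\tfrac14L^{-1/2}d(\psi,\phi),\qquad d\big(U(\ur+v)\psi,\,U(\ur)\phi\big)\le n^{-30}d(\psi,\phi).
\]
\end{theorem}

The reference control is made of the following pieces.

\begin{lemma}\label{L:ref}
Under Condition $\mathrm{(C_1)}$, there is a random step control of fixed duration at most $CK^6k^7L$, chosen among finitely many and bounded by $\frac12L^{-1/2}$, whose propagator is a mixer.
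\end{lemma}

\begin{proof}
Let $\epsilon:=(4Kk^2\sqrt L)^{-1}$. Choose uniformly $a\in\{1,\dots,K\}$ and a sign. On $(0,K)$, apply the control equal to $\pm\epsilon$ on $(a-1,a)$ and to $0$ elsewhere, and call $U_{a,\pm}$ its propagator. By Duhamel's formula,
\[
\big\|\pi(e^{iKA}U_{a,\pm})-I\pm i\epsilon\sigma(B_a)\big\|\le2k^2\epsilon^2\le\epsilon/(2K).
\]
For a unit vector $w\in\WW$ and the index $a$ given by $\mathrm{(C_1)}$, we get
\[
\tfrac12|\pi(U_{a,+})w-\pi(U_{a,-})w|\ge\epsilon/(2K).
\]
The parallelogram identity and convexity give $|\E\pi(U_{a,\pm})w|^2\le1-\epsilon^2/(4K^3)$. It remains to concatenate $8K^3k^3\epsilon^{-2}$ independent copies.
\end{proof}

The next proposition, proved in Section~\ref{S:prod}, will also serve for unconstrained controls.

\begin{proposition}\label{P:prod}
Let $\Phi:\hh\to\hh$ be linear, with trace $n^2-1$ and norm at most $n^5$, and let $\YY:\hh\to U(n)$ be continuous. Assume that for some $\Lambda\ge1$, every mixer $g$ and every $P\in\hh_N$,
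\begin{equation}\label{hyp}
\|\Phi(gPg^*)\|_k\le\Lambda\|P\|,\qquad\big\|\YY(gPg^*)-e^{-i\Phi(gPg^*)}\big\|_{k/2}\le\Lambda^2\|P\|^2 .
\end{equation}
Let $m\ge k^3\Lambda^2$, let $g_1,\dots,g_m$ be independent mixers, and let $G_j=g_jV_j$, where the unitary $V_j$ depends only on $g_1,\dots,g_{j-1}$. Given $\psi,\phi\in\St$, take $P$ from Lemma~\ref{L:gen} and set
\[
Y_j:=G_j^*\,\YY\big(G_jPG_j^*/m\big)\,G_j .
\]
Then $d(Y_m\cdots Y_1\psi,\phi)\le\frac12d(\psi,\phi)$ with probability at least $1-n^{-5}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:app}]
\textit{First step: a linear choice of control.} Consider the real Gram matrix $\Gamma:=(\tr_nB_aB_b)_{1\le a,b\le L}$, whose entries depend only on $|a-b|$. Since $|\varsigma|\ge\sin1$ on $[-2,2]$, Condition $\mathrm{(C_2)}$ gives $\tr\Gamma\ge L/20$ and $\tr\Gamma^2\le2KL$. Let $\Pi$ be the spectral projection of $\Gamma$ on $[0,80K]$. Then
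\[
\tr(\Pi\Gamma)\ge\tr\Gamma-\frac{\tr\Gamma^2}{80K}\ge\frac L{40}.
\]
Put $\tilde B_a:=\sum_b\Pi_{ab}B_b$ and $\kappa:=(n^2-1)/(n\tr\Pi\Gamma)\le40n/L$. For a Hermitian matrix $Q$ and an interval $\mathcal I\subset\{1,\dots,L\}$, define
\[
v_a(Q):=\kappa\tr(\tilde B_aQ),\qquad\Phi_{\mathcal I}(Q):=\sum_{a\in\mathcal I}v_a(Q)B_a,\qquad\Phi:=\Phi_{\{1,\dots,L\}} .
\]
These maps have norm at most $Cn^3$, and the trace of $\Phi$ on $\hh$ is $\kappa n\tr(\Pi\Gamma)=n^2-1$. We claim that, for a mixer $g$ and $P\in\hh_N$,
\begin{equation}\label{key}
\|v_a(gPg^*)\|_k\le\frac{Ck\sqrt{KD}}L\|P\|,\qquad\|\Phi_{\mathcal I}(gPg^*)\|_k\le\frac{Ck\sqrt{KD\,\#\mathcal I}}L\|P\| .
\end{equation}
To see this, consider the Gaussian operator
\[
\GG:\C^L\to\C^{n\times s},\qquad\GG x:=\sum_ax_a\tilde B_a\eta .
\]
We have $\E\GG^*\GG=sn\,\Pi\Gamma\le160KD$. The operator $\E\GG\GG^*$ is left multiplication by $\sum\tilde B_a^2\le\sum B_a^2\le L$. By Proposition~\ref{P:ineq}(a), $\|\GG\|_k\le C\sqrt{kKD}$.

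Given $\eta$, the numbers $\tr(\tilde B_a\Xi)=2\Re\tr(\xi^*\tilde B_a\eta)$ form a centred Gaussian vector with covariance at most $2\|\GG\|^2I$. So the conditional mean of $\Phi_{\mathcal I}(\Xi)^2$ is at most $2\kappa^2\|\GG\|^2\,\#\mathcal I$. A second use of Proposition~\ref{P:ineq}(a) gives
\[
\|v_a(\Xi)\|_k\le C\kappa k\sqrt{KD},\qquad\|\Phi_{\mathcal I}(\Xi)\|_k\le C\kappa k\sqrt{KD\,\#\mathcal I}.
\]
Now \eqref{key} follows from \eqref{comp}, because $1/n\le\sqrt D/L$.

\smallskip
\textit{Second step: the nonlinear error.} Let $e^{-iLA}\YY(Q)$ be the propagator of the step control with values $v_1(Q),\dots,v_L(Q)$. Then $\YY(Q)=\YY_L\cdots\YY_1$, with unitary factors that satisfy $\|\YY_a-e^{-iv_aB_a}\|\le v_a^2$. Recall that for Hermitian matrices
\[
\|e^{-iX}e^{-iX'}-e^{-i(X+X')}\|\le\|X\|\|X'\|\le\|X\|^2+\|X'\|^2 .
\]
Bisect $\{1,\dots,L\}$ repeatedly, and apply this inequality at each bisection. We get
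\[
\|\YY(Q)-e^{-i\Phi(Q)}\|\le\sum_av_a(Q)^2+\sum_{\mathcal I}\|\Phi_{\mathcal I}(Q)\|^2,
\]
where $\mathcal I$ runs over the intervals produced. They form at most $Ck$ generations, each consisting of disjoint intervals. By \eqref{key}, the bounds \eqref{hyp} hold with $\Lambda=Ck^{3/2}\sqrt{KD/L}$.

\smallskip
\textit{Third step: conclusion.} Let $m:=\lceil k^3\Lambda^2\rceil$. A \emph{round} consists of $m$ independent blocks. Each block is a control from Lemma~\ref{L:ref}, followed by the zero control for a time $L$. A round lasts at most $CK^7k^{13}D$. Let $G_j$ be the reference propagator just before the $j$-th free period.

Given $\psi,\phi$, take $P$ from Lemma~\ref{L:gen}. During the $j$-th free period, add the step control with values $v_a(G_jPG_j^*/m)$. By induction on the blocks, the perturbed propagator of the round equals the reference propagator times $Y_m\cdots Y_1$. So, by Proposition~\ref{P:prod}, the distance between the two trajectories is halved with probability at least $1-n^{-5}$.

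Apply \eqref{key} conditionally on the previous blocks. Each of the $mL\le n^3$ added values has $L^k$ norm at most $Ck^{-1}L^{-1/2}d(\psi,\phi)$. With probability at least $1-n^{-5}$, all of them are therefore bounded by $\frac14L^{-1/2}d(\psi,\phi)$.

Let $\ur$ consist of $\lceil30\log_2n\rceil$ independent rounds. In each round we apply the above to the current pair of frames, which depends only on the earlier rounds. This proves the theorem.
\end{proof}

\subsection{Proof of Proposition~\ref{P:prod}}\label{S:prod}

Let $\E_{j-1}$ be the conditional expectation given $g_1,\dots,g_{j-1}$, and set
\[
Z_j:=G_j^*\Phi(G_jPG_j^*/m)G_j,\qquad\rho:=\Lambda\|P\|/m .
\]
Apply \eqref{hyp} and \eqref{mean} conditionally, to the matrix $V_jPV_j^*/m\in\hh_N$. This gives
\[
\|Z_j\|_k\le\rho,\qquad\|Y_j-I+iZ_j\|_{k/2}\le2\rho^2,\qquad\Big\|\E_{j-1}Z_j-\frac Pm\Big\|\le\frac{\|P\|}{nm}.
\]
Hence $Y_j-e^{-iP/m}=-i(Z_j-\E_{j-1}Z_j)+R_j$, with $\|R_j\|_{k/2}\le3\rho^2+\|P\|/(nm)$. Insert this into
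\[
Y_m\cdots Y_1-e^{-iP}=\sum_{j=1}^me^{-i(m-j)P/m}\big(Y_j-e^{-iP/m}\big)Y_{j-1}\cdots Y_1 .
\]
The terms containing $Z_j-\E_{j-1}Z_j$ are martingale differences, and the outer factors are unitary. By Proposition~\ref{P:ineq}(b) and $\|P\|\le Cd(\psi,\phi)\le2C$,
\[
\|Y_m\cdots Y_1-e^{-iP}\|_{k/2}\le C\sqrt{km}\,\rho+3m\rho^2+\frac{\|P\|}n\le\frac Ck\,d(\psi,\phi).
\]
We conclude by Markov's inequality. \hfill$\square$

\section{Local exact controllability}\label{S:loc}

We keep the control $\ur$ of Theorem~\ref{T:app}. Since $K\le n^{1/8}$, its duration satisfies $T\le n^3$.

\begin{theorem}\label{T:loc}
Assume $\mathrm{(C_1)}$ and $\mathrm{(C_2)}$, and let $\psi\in\St$. With probability at least $1-1/n$, for every $\phi\in\St$ with $d(\psi,\phi)\le n^{-25}$ there is a step control $v$, bounded by $\frac12L^{-1/2}$, such that $d(U(\ur+v)\psi,U(\ur)\phi)=0$.
\end{theorem}

\begin{proof}
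Identify step controls with vectors of $\R^T$, and give $x=(v,\theta)\in\R^{T+1}$ the sup norm. Set
\[
\Theta(x):=e^{i\theta}\,U(\ur)^*U(\ur+v)\psi\in\St .
\]
We use the norm $|\cdot|$ on $\C^{n\times N}$. Duhamel's formula gives, at every point,
\[
\|\Theta'\|\le\sqrt n\,(T+1)\le n^4,\qquad\|\Theta''\|\le\sqrt n\,(T+1)^2\le n^7 .
\]
The tangent space to $\St$ at $\psi$ is $E:=\{\zeta\,;\,\psi^*\zeta+\zeta^*\psi=0\}$. Its real dimension is at most $n^2$, and its orthogonal complement is $\{\psi S\,;\,S=S^*\}$. Let $\Pi_E$ be the orthogonal projection onto $E$.

\smallskip
\textit{First step: controllability of the linearized system.} Let $(\zeta_j)$ be an orthonormal basis of $E$. For a small $t>0$, depending only on $n$, choose frames $\phi_j=\psi+t\zeta_j+O(t^2)$. Apply Theorem~\ref{T:app} to each pair $(\psi,\phi_j)$. With probability at least $1-1/n$, for every $j$ there is $x_j=(v_j,\theta_j)$, with $|\theta_j|\le\pi$, such that
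\[
\|v_j\|_{L^\infty}\le t,\qquad\|\Theta(x_j)-\phi_j\|\le2n^{-30}t .
\]
Then $|e^{i\theta_j}-1|\le(T+3)t$, so $\|x_j\|\le n^4t$. By Taylor's formula, $|\Theta'(0)x_j/t-\zeta_j|\le1/(2n)$ if $t$ is small enough. The linear map $R_0:\zeta_j\mapsto x_j/t$ thus satisfies $\|R_0\|\le n^5$ and $\|\Theta'(0)R_0-I\|\le1/2$. Hence $\Theta'(0):\R^{T+1}\to E$ has a right inverse $R$ with $\|R\|\le2n^5$.

\smallskip
\textit{Second step: the nonlinear system.} Choose the phase of $\phi$ so that $|\phi-\psi|\le n^{-20}$. On the ball $|z|\le2n^{-20}$ of $E$, the map
\[
z\mapsto z+\Pi_E\big(\phi-\Theta(Rz)\big)
\]
has derivative of norm at most $n^7\|R\|^2\cdot2n^{-20}\le1/2$. Its value at $0$ has norm at most $n^{-20}$. It therefore has a fixed point $z$, and $x:=Rz$ satisfies $\|x\|\le4n^{-15}$.

The frame $\phi':=\Theta(x)$ satisfies $\phi-\phi'=\psi S$ for some Hermitian $S$. Both frames are within $1/2$ of $\psi$, so $(\phi+\phi')^*\psi=2I+X$ with $\|X\|\le1$. Therefore
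\[
0=2(\phi^*\phi-\phi'^*\phi')=4S+XS+SX^*,
\]
which forces $S=0$.
\end{proof}

\section{Global exact controllability}\label{S:glob}

\subsection{Controls of bounded amplitude}

\begin{theorem}\label{T:glob}
Under Conditions $\mathrm{(C_1)}$ and $\mathrm{(C_2)}$, the pair $(A,B)$ satisfies
\[
T_N(L^{-1/2})\le CK^7k^{14}D,
\]
and step controls suffice.
\end{theorem}

\begin{proof}
Let $\psi_0,\psi_f\in\St$, and let $\RR$ be the compact set of frames $e^{i\theta}U(u)\psi_0$, where $u$ is a step control on $(0,2T)$ bounded by $L^{-1/2}$. Let $\ur'$ be an independent copy of $\ur$, and fix $\phi\in\St$. Use Theorem~\ref{T:app} along $\ur$, and then Theorem~\ref{T:loc} along $\ur'$. This shows that
\[
\mathbb P\big(U(\ur')U(\ur)\phi\in\RR\big)\ge3/4 .
\]
Integrate in $\phi$ with respect to the unitarily invariant probability measure on $\St$. By Fubini's theorem, $\RR$ has measure at least $3/4$.

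For the pair $(-A,-B)$, the control $u(2T-\cdot)$ has propagator $U(u)^{-1}$. The same argument thus shows that the frames which can be steered to $\psi_f$ in time $2T$, up to a phase, form a set of measure at least $3/4$. The two sets meet.
\end{proof}

\subsection{Controls of unconstrained amplitude}\label{S:unb}

Here we replace $\mathrm{(C_2)}$ by the following condition, written in an orthonormal eigenbasis of $B$.
\begin{description}
\item[$\mathbf{(C_3)}$] The numbers $B_{jj}-B_{11}$, $j\ge2$, are rationally independent. Moreover, $n^{-5}\le|A_{jl}|^2\le k^2/n$ for $j\ne l$, and $\sum_{j\ne l}|A_{jl}|^2\ge n/10$.
\end{description}

\begin{theorem}\label{T:unb}
Under Conditions $\mathrm{(C_1)}$ and $\mathrm{(C_3)}$, the pair $(A,B)$ satisfies
\[
T_N(\infty)\le CK^6k^{17}+Ck^4\sqrt N .
\]
\end{theorem}

\begin{proof}
For $U\in U(n)$, let $\tau(U)$ be the infimum of the times $t$ such that $U$ is a limit of matrices $e^{i\theta}U(u)$, with controls of duration at most $t$. The function $\tau$ is subadditive and its sublevel sets are closed. Short pulses give $\tau(e^{itB})=0$ for all real $t$. By Kronecker's theorem, $\tau$ vanishes on all diagonal unitaries.

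\smallskip
\textit{First step: available Hamiltonians.} Let $X,Q$ be Hermitian, let $Q$ have zero diagonal, and suppose that $X_{jl}=A_{jl}Q_{jl}$ for $j\ne l$. We show that
\begin{equation}\label{cost}
\tau(e^{-iX})\le2\|Q\| .
\end{equation}
We combine the convexification used in \cite{AC} with a device of Krivine \cite{Kri}. For $Q\neq0$, put
\[
S:=\frac1{2\|Q\|}\begin{pmatrix}\Re Q&-\Im Q\\ \Im Q&\Re Q\end{pmatrix}.
\]
This real symmetric matrix has zero diagonal and norm $1/2$. The operator norm is submultiplicative for the entrywise product, so $(\sin\frac\pi2S_{jl})$ has norm at most $\sinh\frac\pi4<1$. Hence $I+(\sin\frac\pi2S_{jl})$ is the covariance of a centred Gaussian vector in $\R^{2n}$.

Let $(x,y)\in\{\pm1\}^n\times\{\pm1\}^n$ be the vector of its signs. By the arcsine formula, its covariance is $I+S$. So $z_j:=(x_j+iy_j)/\sqrt2$ satisfies $|z_j|=1$ and $2\|Q\|\,\E z_j\bar z_l=Q_{jl}$ for $j\neq l$. With $z:=\diag(z_j)$, the matrix $X-2\|Q\|\,\E zAz^*$ is diagonal. Since $\tau(e^{-itzAz^*})\le t$ for $t\geq0$, the Lie--Trotter formula gives \eqref{cost}.

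\smallskip
\textit{Second step: a linear choice of Hamiltonian.} Let $A^\circ$ be the off-diagonal part of $\bar A$, and let $W:=A\circ A^\circ$. Set
\[
\kappa:=\frac{n^2-1}{\sum W_{jl}}\le10n,\qquad\Psi(Q):=\kappa A^\circ\circ Q,\qquad\Phi(Q):=\kappa W\circ Q .
\]
Then $\Phi$ has trace $n^2-1$ on $\hh$, and $\tau(e^{-i\Phi(Q)})\le2\|\Psi(Q)\|$ by \eqref{cost}.

If $\xi_r,\eta_r$ denote the columns of $\xi,\eta$, then
\[
A^\circ\circ\xi\eta^*=\sum_{r=1}^s\diag(\xi_r)A^\circ\diag(\eta_r)^* .
\]
The terms are independent and centred, with $\|\cdot\|_k$ at most $Ck$. By Proposition~\ref{P:ineq}(b), $\|A^\circ\circ\xi\eta^*\|_k\le Ck^{3/2}\sqrt N$.

Given $\eta$, the matrix $X:=W\circ\xi\eta^*$ has independent centred Gaussian rows. The conditional means of $XX^*$ and $X^*X$ have norm at most $n\|\eta\|^2\max W_{jl}^2$. Since $\|\eta\|_k\le C\sqrt{kn}$, Proposition~\ref{P:ineq}(a) gives $\|X\|_k\le Ck^3$. By \eqref{comp}, for a mixer $g$ and $P\in\hh_N$,
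\begin{equation}\label{key2}
\|\Psi(gPg^*)\|_k\le Ck^{3/2}\sqrt N\,\|P\|,\qquad\|\Phi(gPg^*)\|_k\le Ck^3\|P\| .
\end{equation}

\textit{Third step: conclusion.} Apply Proposition~\ref{P:prod} with $\YY=e^{-i\Phi}$, $\Lambda=Ck^3$, $m\le Ck^9$ and $G_j=g_j\cdots g_1$. The mixers $g_j$ are those of Lemma~\ref{L:ref} with $L=1$. The unitary $G_mY_m\cdots Y_1$ is obtained by inserting $e^{-i\Phi(G_jPG_j^*/m)}$ after each $g_j$. By \eqref{key2} and Markov's inequality, with probability at least $1-n^{-5}$,
\[
\tau(G_mY_m\cdots Y_1)\le CK^6k^{16}+k^3\sqrt N .
\]
After $\lceil30\log_2n\rceil$ such rounds, the distance between the two trajectories is at most $2n^{-30}$, with probability at least $3/4$. We remove it by one more factor $e^{-iP}$ from Lemma~\ref{L:gen}. For this factor, \eqref{cost} with $Q_{jl}=P_{jl}/A_{jl}$ gives $\tau\le1$.

Let $T:=CK^6k^{17}+Ck^4\sqrt N$. As in the proof of Theorem~\ref{T:glob}, the closed set $\{U\psi_0\,;\,\tau(U)\le T\}$ has measure at least $3/4$, and the same is true backwards. So any two frames are joined by a unitary $U$ with $\tau(U)\le2T$.

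By $\mathrm{(C_3)}$, the differences $B_{jj}-B_{ll}$, $j\neq l$, are distinct, and no $A_{jl}$ with $j\ne l$ vanishes. Hence $iA$, $iB$ and $iI$ generate $\mathfrak u(n)$. By the accessibility theorem (see \cite{JS}), the frames that can be steered to $\psi_f$ in time at most $1$, up to a phase, include a nonempty open set. This set is reached from $\psi_0$, up to a phase, in time at most $2T+1$.
\end{proof}

\subsection{Proof of the upper bounds}

The following lemma is proved in the Appendix.

\begin{lemma}\label{L:GUE}
Let $H_1$ be a GUE matrix, $A:=H_0/3$ and $B:=(H_1-\tr_nH_1)/3$.

\textup{(a)} Suppose that $\|A\|\le1$, that $J\le n^{1/30}$ is a positive integer, and that no interval of length $2/J$ contains more than $nk^{-10}$ eigenvalues of $A$. With probability at least $1-1/n$, we have $\|B\|\le1$, $\tr_nB^2\ge1/10$, and $\mathrm{(C_1)}$ holds with $K=3J^3$.

\textup{(b)} Suppose that $H_0$ is a GUE matrix independent of $H_1$, and let $K=3k^{33}$. With probability at least $1-C/K$, we have $\|A\|,\|B\|\le1$, and $\mathrm{(C_1)}$--$\mathrm{(C_3)}$ hold for all $L\le n^2$.
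\end{lemma}

Passing from $(H_0,H_1)$ to $(A,B)$ changes only the global phase and the unit of time. Theorem~\ref{T:drift} thus follows from part (a) and Theorem~\ref{T:glob} with $L=1$.

We turn to part (i) of the Main Theorem. For each power of two $R\in[4,n]$, set $\alpha:=2/R$, $\beta:=\sqrt{1-\alpha^2}$ and
\[
H_0^R:=\alpha H_0+\beta H_1,\qquad H_1^R:=\beta H_0-\alpha H_1 .
\]
These are again independent GUE matrices. With probability at least $1-Ck/K\ge1-1/\log n$, the conclusion of Lemma~\ref{L:GUE}(b) holds for all these pairs and for $(H_0,H_1)$.

On this event, Theorem~\ref{T:unb} gives the bound on $T_N(\infty)$. Theorem~\ref{T:glob} with $L=D$ shows that each of the pairs is controllable in time $(\log n)^CD$ by step controls bounded by $D^{-1/2}$. This proves the bound on $T_N(M)$ when $M':=\min(M,\sqrt D)$ is less than $8$.

Otherwise, let $R$ be the largest power of two not exceeding $M'/2$. For $|v|\le D^{-1/2}\le1/R$,
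\[
H_0^R+vH_1^R=\lambda(H_0+uH_1),\qquad\lambda:=\alpha+v\beta\in\Big[\frac1R,\frac3R\Big],\quad|u|\le2R\le M .
\]
A unit step of the rotated system is thus performed by \eqref{sys} in time at most $3/R\le12/M'$. Hence $T_N(M)\le12(\log n)^CD/M'$, as required. \hfill$\square$

\section{Lower bounds}\label{S:low}

Part (ii) of the Main Theorem is a consequence of the following statement.

\begin{theorem}\label{T:low}
Let $\|H_0\|,\|H_1\|\le3$ and $M\in(0,\infty]$. Suppose that every frame can be steered, in time at most $T$ and with $|u|\le M$, to within $|\cdot|$-distance $\frac12\sqrt N$ of any other frame, up to a phase. Then
\[
T\ge n^{-\frac C{\log\log n}}\frac D{1+M},\qquad T^2\ge\frac{cD}{\min\{\log(n+M),\,n\log n\}} .
\]
\end{theorem}

\begin{proof}
\textit{First step: counting.} For a fixed frame $\chi$, the function $g\mapsto\tr(\chi^*g\chi)$ on $U(n)$ has mean zero and Lipschitz constant $\sqrt N$. By concentration of the Haar measure \cite[Theorem~5.17]{Mec}, the frames $\phi$ with $|\tr\chi^*\phi|\ge N/2$ have measure at most $4e^{-cD}$. They include all the frames within distance $\sqrt N$ of some $e^{i\theta}\chi$.

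Fix $\psi_0$. It follows that if a finite set $\mathcal N\subset\St$ approximates within $\frac12\sqrt N$ every frame reachable from $\psi_0$ in time at most $T$, then
\begin{equation}\label{count}
\log\#\mathcal N\ge cD .
\end{equation}

\textit{Second step: the first bound.} Let $M<\infty$ and $S:=\lceil6(1+M)T\rceil$. We may assume $S\le n^2$. Cut the duration of a control into $S$ equal intervals. On each of them, expand the propagator as a Dyson series in the words formed with $-iH_0/3$ and $-iH_1/3$. A word of length $j$ has a real coefficient of modulus at most $2^{-j}/j!$.

Let $\delta:=1/(8n^2)$, and let $r$ be the least integer with $r!\ge1/\delta$, so that $r\le C\log n/\log\log n$. The words longer than $r$ contribute at most $\delta$. Group the propagators according to the values of the remaining coefficients, fewer than $2^{r+1}$ in number, on a grid of mesh $2^{-r-1}\delta$. The logarithm of the number of classes is at most $n^{C/\log\log n}$, and each class has diameter at most $3\delta$.

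Products of $S$ representatives approximate every propagator within $3\delta S\le1/2$. By \eqref{count}, $Sn^{C/\log\log n}\ge cD$. In particular $S\ge2$, so $S\le12(1+M)T$, and the first bound follows.

\smallskip
\textit{Third step: the second bound.} We may assume $T\le n$. For a control on $(0,T')$, $T'\le T$, let $\vartheta(t):=\int_0^tu$. Then $U(u)=e^{-i\vartheta(T')H_1}V$, where $V$ is the propagator of
\[
H(t):=e^{i\vartheta(t)H_1}H_0e^{-i\vartheta(t)H_1}.
\]
In particular $\|V-I\|\le3T$. Let $(e_j)$ be an orthonormal eigenbasis of $H_1$. Steering $(e_1,\dots,e_N)$ towards $(e_2,\dots,e_{N+1})$, with indices modulo $n$, requires $\sqrt2-3T\le1/2$. Thus $T\ge3/10$.

Cut $(0,T')$ into $m$ intervals of length $h$, and let $V_j$ be the propagator of $H(t)$ on the $j$-th one. Choose $t_j$ uniformly and independently in that interval, and put $\tilde V_j:=e^{-ihH(t_j)}$. Then $\|\tilde V_j-V_j\|\le6h$ and $\|\E\tilde V_j-V_j\|\le9h^2$. In the identity
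\[
\tilde V_m\cdots\tilde V_1-V=\sum_jV_m\cdots V_{j+1}(\tilde V_j-V_j)\tilde V_{j-1}\cdots\tilde V_1,
\]
the terms coming from $\tilde V_j-\E\tilde V_j$ are martingale differences, hence orthogonal. So
\[
\big(\E|(\tilde V_m\cdots\tilde V_1-V)\psi_0|^2\big)^{1/2}\le C\sqrt N\,\big(T/\sqrt m+T^2/m\big).
\]
This is at most $\frac14\sqrt N$ for $m=\lceil C'T^2\rceil$, with a large absolute constant $C'$. Every reachable frame is therefore within $\frac14\sqrt N$ of a frame
\[
z_m\,e^{-ihH_0}z_{m-1}\cdots e^{-ihH_0}z_0\,\psi_0,\qquad h\in[0,1],\quad z_j\in\{e^{i\vartheta H_1}\,;\,|\vartheta|\le MT\}.
\]
The last set lies in a torus of dimension $n$. It has a $c/m$-net of unitaries with at most $\min\{Cm(1+MT),(Cm)^n\}$ elements. Discretize $h$ and the $z_j$ at this scale. Since $m\le Cn^2$, \eqref{count} gives $cD\le Cm\min\{\log(n+M),n\log n\}$, which is the second bound.
\end{proof}

\section{Appendix}

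We use standard properties of a GUE matrix $H$; see \cite{AGZ}. Its law is unitarily invariant. Outside an event of probability $e^{-cn}$, we have $\|H\|\le5/2$, $|\tr_nH|\le1/10$ and $\tr_nH^2\ge0.95$. Its eigenvalues have a joint density and form a determinantal process with a projection kernel. Hence the variance of the number of eigenvalues in an interval is at most its mean, and the correlation functions satisfy $\rho_r(x_1,\dots,x_r)\le\prod\rho_1(x_j)$ by Hadamard's inequality. Finally, $\rho_1\le Cn$; see \cite{APSSS}.

\subsection{Proof of Lemma~\ref{L:GUE}(a)}

Only $\mathrm{(C_1)}$ needs a proof. The hypothesis forces $J\ge k^{10}$. We work in an eigenbasis of $A$ and set $B':=H_1/3$, so that $\sigma(B_a')=\sigma(B_a)$. The idea is that free evolution separates $B'$ into many independent frequency bands.

\smallskip
\textit{First step: frequency bands.} Fix a real even $\chi\in C_c^\infty(-1,1)$ with $\sum_{b\in\Z}\chi(\cdot-b)^2=1$. For $0\le b\le2J$, let
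\[
f_b(\omega):=\chi(J|\omega|-b),\qquad(X_b)_{jl}:=f_b(\lambda_j-\lambda_l)B'_{jl},\qquad Z_b:=\sigma(X_b)^2 .
\]
The functions $f_b$ are smooth and $\sum f_b^2=1$ on $[-2,2]$. The Hermitian Gaussian matrices $X_b$ with $b$ of a given parity are independent. If $E_{jl}$ are the matrix units and $\sigma$ is extended $\C$-linearly,
\[
\sum_b\E Z_b=\E\sigma(B')^2=\frac1{9n}\sum_{j,l}\sigma(E_{jl})\sigma(E_{lj}).
\]
The last sum is the Casimir operator. On an irreducible component of highest weight $\nu$, it equals $\sum\nu_j^2+\sum_{j<l}(\nu_j-\nu_l)$. In $\WW$ we have $\nu\ne0$ and $\sum\nu_j=0$, so this is at least $(n-1)(\nu_1-\nu_n)\ge2(n-1)$. Thus $\sum\E Z_b\ge1/5$ on $\WW$. Also $\|\sum\E Z_b\|\le Ck^2$.

\smallskip
\textit{Second step: concentration.} We follow Rudelson's argument \cite{Rud}. Let $q:=k^2\ge\log n^{2k}$. The matrix $\E X_b^2$ is diagonal, with entries at most $k^{-10}$ by the hypothesis on $A$. Proposition~\ref{P:ineq}(a) gives $\|X_b\|_{2q}^2\le Ck^{-8}$. Hence $\max_b\|Z_b\|$ has $L^q$ norm at most $Ck^{-6}$.

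Let $S$ be the sum of the $Z_b$ of one parity, and let $\Delta:=\|S-\E S\|_q$. For these $b$, $\sum Z_b^2\le S\max\|Z_b\|$. Symmetrization, Proposition~\ref{P:ineq}(a) and the Cauchy--Schwarz inequality give
\[
\Delta\le C\sqrt q\;k^{-3}\,(k^2+\Delta)^{1/2},
\]
so $\Delta\le C/k$. With probability at least $1-n^{-2}$, it follows that $\sum_bZ_b\ge1/10$ on $\WW$. On this event, every unit vector $w\in\WW$ satisfies $|\sigma(X_b)w|\ge cJ^{-1/2}$ for some $b$.

\smallskip
\textit{Third step: conclusion.} The function $f_b/\varsigma$ is supported in $(-\pi,\pi)$ and has $C^2$ norm at most $CJ^2$. Expanding it in a Fourier series and using \eqref{Ba}, we get
\[
\sigma(X_b)=\sum_{a\in\Z}c_a\sigma(B_a),\qquad|c_a|\le\frac{CJ^2}{1+a^2}.
\]
When $\|B\|\le1$, the terms with $|a|>J^3$ contribute at most $Ck/J$, which is negligible compared with $J^{-1/2}$. So $|\sigma(B_a)w|\ge cJ^{-5/2}\ge1/K$ for some $|a|\le J^3$. A shift of the indices gives $\mathrm{(C_1)}$. \hfill$\square$

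\subsection{Proof of Lemma~\ref{L:GUE}(b)}

Let $J:=k^{11}$. The mean and the variance of the number of eigenvalues of $A$ in an interval of length $4/J$ are at most $Cn/J$. Apply Chebyshev's inequality to $O(J)$ such intervals. The hypotheses of part (a) then hold with probability at least $1-Ck^{20}/n$, and $\mathrm{(C_1)}$ follows.

In an eigenbasis of $B$, the numbers $|A_{jl}|^2$, $j<l$, are independent exponential variables of mean $1/(9n)$. So $\mathrm{(C_3)}$ holds with probability at least $1-C/n$.

For $\mathrm{(C_2)}$, we work on the event $\|A\|\le1$. By \eqref{Ba},
\[
\tr_n(B_aB_1)=\sum_{j,l}c_{jl}\,e^{i(a-1)(\lambda_j-\lambda_l)},\qquad0\le c_{jl}\le|B_{jl}|^2/n,
\]
and $\E(c_{jl}c_{pr}\,|\,A)\le Cn^{-4}$. The function $F(t):=2\big(\frac{\sin(t/2n^2)}{t/2n^2}\big)^2$ is at least $1$ on $[0,n^2]$. Its Fourier transform is bounded by $Cn^2$ and supported in $[-n^{-2},n^{-2}]$. Poisson summation gives
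\[
\E\Big(\sum_{a=1}^{n^2}|\tr_n(B_aB_1)|^2\,\Big|\,A\Big)\le\frac C{n^2}\,\#\big\{(j,l,p,r)\,;\,|\lambda_j-\lambda_l-\lambda_p+\lambda_r|\le n^{-2}\big\}.
\]
At most $2n^2$ quadruples have $\{j,r\}=\{l,p\}$. For any other pattern of coincidences among the indices, the expression is a nonzero integer combination of at most four distinct eigenvalues. The bounds on the correlation functions show that the mean number of these quadruples is at most $Cn^4\cdot n^{-2}$. The sum in $\mathrm{(C_2)}$ therefore has bounded mean, and it exceeds $K$ with probability at most $C/K$. \hfill$\square$

\section*{Conclusion and open problems}

For a generic $n$-level system, the time needed to steer $N$ particles exactly with one control is now known up to a factor $n^{o(1)}$. This holds for amplitudes from $(nN)^{-1/2}$ to any power of $n$, and for unconstrained amplitudes. In these ranges no system with Hamiltonians of the same norm does substantially better.

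Three questions remain. The first is the size of the subpolynomial factor, together with the two ranges of amplitude not covered by matching bounds: below $(nN)^{-1/2}$, and finite but superpolynomial. The second is to verify the deterministic Conditions $\mathrm{(C_1)}$ and $\mathrm{(C_2)}$ with a small $K$ for structured systems, such as spin chains or discrete Schr\"odinger operators controlled by a potential. The third concerns the partial differential equation of \cite{MN}. Our results apply to finite-level systems only. For that equation with a bounded control, the growth of the minimal time with $N$ is not determined here.

\end{document}
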